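\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Adj}{Adj}
\numberwithin{equation}{section}
\title{Classification of Large Strongly Regular Graphs with\\
Least Eigenvalue $-3$ via Lattices and Claw Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Liao, Wang, Yu and Cai excluded ten parameter sets of strongly regular
graphs with least eigenvalue $-3$. We strengthen their theorem to a
classification of the graphs themselves. A primitive strongly regular
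graph with least eigenvalue $-3$, $\mu\notin\{6,9\}$ and more than $225$
vertices is one of four explicit graphs, on $231$, $243$, $253$ and
$275$ vertices, or belongs to the switching class of the regular
two-graph on $276$ points. The main step is to prove that each of
\[
 (231,30,9,3),\qquad(243,132,81,60),\qquad(253,140,87,65)
\]
determines a unique graph. The same is shown for $(176,105,68,54)$.
Three of these graphs are reconstructed from the roots of a Niemeier
lattice. For $231$, a double count of claws removes the extra hypothesis
from Brouwer's characterization of the Cameron graph. The arguments
given here require no computer.
\end{abstract}

\section{Introduction}
A $k$-regular graph on $v$ vertices is strongly regular with parameters
$(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ or $\mu$
common neighbours according as they are adjacent or not. It is primitive
if it and its complement are connected. For least eigenvalue $-3$, Latin
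squares and Steiner triple systems give infinite families with $\mu=6$
and $\mu=9$. This paper concerns the other values of $\mu$.

Koolen and Gebremichel~\cite{KG} reduced the primitive parameter sets
with $\mu\notin\{6,9\}$ and $v>276$ to twelve, and conjectured that none
occurs. Liao and Yu~\cite{LY} excluded four. The main theorem of Liao,
Wang, Yu and Cai~\cite[Theorem~1.1]{LWYC}, proved by exact semidefinite
certificates, excludes all ten with $v>300$.

These results restrict the parameters. Our aim is to determine the
graphs, in a range extending below $276$, where examples exist. For the
examples on $275$ and $276$ vertices this was done by Goethals and
Seidel~\cite{GS}, in the latter case up to switching. For those on
$231$, $243$ and $253$ vertices, the tables in~\cite{BvM} record
existence, and to our knowledge uniqueness was open. The closest result
is due to Brouwer~\cite{Br}, who characterized the first of them under
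the assumption that it carries a gamma space with lines of size three.

We use the following standard graphs~\cite{BvM}. The Cameron graph
$\Gamma_{231}$ has as vertices the pairs of points of $S(3,6,22)$; two
pairs are adjacent if they are disjoint and lie in a common block. The
vertices of $\Gamma_{243}$ are the words of the shortened ternary Golay
$[11,5,6]$ code, adjacent at Hamming distance $6$. The vertices of
$\Gamma_{253}$ are the blocks of $S(4,7,23)$, adjacent if they share
three points. The blocks missing a fixed point induce $\Gamma_{176}$.

\begin{table}[htbp]
\centering\small
\caption{The primitive parameter sets with least eigenvalue $-3$,
$\mu\notin\{6,9\}$ and $v>225$ that are not excluded in
\cite{BvM,KG,LWYC}. The positive restricted eigenvalue is $r$, with
multiplicity $d$.}\label{tab:parameters}
\begin{tabular}{@{}rrrrrrll@{}}
\toprule
$v$&$k$&$\lambda$&$\mu$&$r$&$d$&Graphs&Proof\\
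\midrule
231&30&9&3&9&55&only $\Gamma_{231}$&Section~\ref{sec:cameron}\\
232&77&36&20&19&28&none&Section~\ref{sec:exclusions}\\
243&132&81&60&24&22&only $\Gamma_{243}$&Section~\ref{sec:golay}\\
253&140&87&65&25&22&only $\Gamma_{253}$&Section~\ref{sec:golay}\\
261&84&39&21&21&29&none&Section~\ref{sec:exclusions}\\
275&162&105&81&27&22&only the McLaughlin complement&\cite{GS}\\
276&135&78&54&27&23&all in one switching class&\cite{GS}\\
288&105&52&30&25&27&none&Section~\ref{sec:exclusions}\\
300&117&60&36&27&26&none&Section~\ref{sec:exclusions}\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a primitive strongly regular graph with least eigenvalue
$-3$, $\mu\notin\{6,9\}$ and $v>225$. Then $\Gamma$ is isomorphic to
$\Gamma_{231}$, $\Gamma_{243}$, $\Gamma_{253}$, the complement of the
McLaughlin graph, or a graph in the switching class of the unique
regular two-graph on $276$ points.
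\end{theorem}

\begin{theorem}\label{thm:unique}
Each of $\Gamma_{176}$, $\Gamma_{231}$, $\Gamma_{243}$ and
$\Gamma_{253}$ is the only strongly regular graph with its parameters.
\end{theorem}

By complementation, the graphs with parameters $(176,70,18,34)$,
$(243,110,37,60)$ and $(253,112,36,60)$ are unique as well.

Table~\ref{tab:parameters} is complete by the parameter tables
of~\cite{BvM} for $v\le276$, and by \cite[Table~1]{KG} and
\cite[Theorem~1.1]{LWYC} for $v>276$. Theorem~\ref{thm:main} therefore
follows from Theorem~\ref{thm:unique}, the four exclusions of
Proposition~\ref{prop:exclusions}, and~\cite{GS}. It contains the
conjecture of~\cite{KG}, but it is not a full classification for least
eigenvalue $-3$. We do not treat $\mu\in\{6,9\}$, and we do not decide
smaller parameter sets such as $(189,60,27,15)$.

The lattice spanned by the vertices is used in \cite[Section~4]{LWYC},
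and Lemma~\ref{lem:zero} adapts a rank argument from there to the dual
lattice. Discriminant forms were applied to tight designs by Bannai,
Munemasa and Venkov~\cite{BMV}. Akiyama~\cite{Ak} used harmonic theta
series to exclude $(266,45,0,9)$, and Djaljapayan, Liao and
Yu~\cite{DLY} used Niemeier embeddings to bound sets of equiangular
lines. Section~\ref{sec:cameron} starts from a nearly tight claw bound,
as does~\cite{KG}.

Section~\ref{sec:method} collects the lattice tools.
Section~\ref{sec:exclusions} gives the exclusions, and
Sections~\ref{sec:golay} and~\ref{sec:cameron} prove
Theorem~\ref{thm:unique}.

\section{Eigenspace lattices and their short vectors}\label{sec:method}
All lattices are positive definite. The norm of a vector is its squared
length, and a root is a vector of norm $2$.

\subsection{Vertex vectors and dual vectors}
Let $\Gamma$ have restricted eigenvalues $r$ and $-3$, with $r$ of
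multiplicity $d$. Put $A=\Adj(\Gamma)$, $n=r+3$ and $\rho=(k+3)/v$.
Then $A+3I$ is the Gram matrix of vectors $b_x$ spanning $\R^{d+1}$.
Their mean $\delta$ satisfies $\ip{b_x}{\delta}=|\delta|^2=\rho$. The
vectors $u_x=b_x-\delta$ have norm $3-\rho$, span a space $E$ of
dimension $d$, and satisfy
\[
 \sum_xu_x=0,\qquad \sum_{w\sim x}u_w=ru_x,\qquad
 \sum_xu_xu_x^T=nI_E.
\]
Let $L$ be the even lattice generated by the differences $u_x-u_w$.
These have norm $4$ for adjacent vertices and $6$ for distinct
nonadjacent vertices. All $u_x$ lie in one class of $L^*/L$, whose
order divides $g=\gcd(v,k-r)$ by the first two identities.

For $y\in L^*$, choose $\theta\in\R$ so that all the numbers
\[
 z_x=\ip y{u_x}+\theta
\]
are integers. We call $\theta$ the \emph{offset} of $y$. It lies in
$g^{-1}\Z$, and modulo $1$ it is unique and additive in $y$. With
$e=(k-r)\theta$ we have
\begin{gather}
 \sum_xz_x=v\theta,\qquad Az=rz+e\mathbf1,\qquad
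 ny=\sum_xz_xu_x,\label{eq:linear}\\
 n|y|^2=v\theta(1-\theta)+\sum_xz_x(z_x-1).\label{eq:norm}
\end{gather}
The last sum is a nonnegative even integer.

Suppose that all $z_x\in\{0,\pm1\}$, and let $P$ and $N$ be the sets
where $z_x=1$ and $z_x=-1$. Form a graph $H$ on $P\cup N$ from the
nonedges of $\Gamma$ inside $P$ and inside $N$, and the edges of
$\Gamma$ between them. By \eqref{eq:linear}, its degrees are
\begin{equation}\label{eq:degrees}
 |P|-1-r-e\ \text{ on }P,\qquad |N|-1-r+e\ \text{ on }N.
\end{equation}
The Gram matrix of the $z_xb_x$ with $x\in P\cup N$ is
$2I-\Adj(H)+(J_P\oplus J_N)$, where $J$ denotes an all-one matrix. If
$H$ has maximum degree at most $2$, then $2I-\Adj(H)$ is positive
semidefinite, with one kernel dimension for each cycle. In that case
\begin{equation}\label{eq:rank}
 |P|+|N|-\#\{\text{cycles of }H\}\le d+1.
\end{equation}

\begin{lemma}\label{lem:zero}
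If $n>6$ and $4n/3>d+1$, then every nonzero $y\in L^*$ with offset $0$
has norm greater than $2$. This applies to $v=232,243,261,288,300$.
\end{lemma}
\begin{proof}
Otherwise $\sum z_x=0$ and $\sum z_x^2\le2n$, so the positive entries
sum to at most $n$, and likewise the negative entries in absolute value.
Since $Az=rz$ and $2r>n$, all entries lie in $\{0,\pm1\}$. By
\eqref{eq:degrees}, $H$ is regular of degree $|P|-n+2\le2$. If the degree
is at most $1$, the left side of \eqref{eq:rank} is at least
$2n-4>4n/3$. If it is $2$, that side is at least $2n-2n/3$. Both
contradict \eqref{eq:rank}.
\end{proof}

\subsection{Even lattices and Niemeier lattices}
We use the following facts from \cite{CS,Ni}. For an even lattice $M$,
the norm modulo $2$ defines the discriminant form on $M^*/M$. Even
overlattices correspond to isotropic subgroups, so the form of a maximal
even lattice is anisotropic. By Milgram's formula, the form determines
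the rank modulo $8$. Two even lattices with opposite forms are
orthogonal complements of each other in an even unimodular lattice.

A Niemeier lattice is an even unimodular lattice of rank $24$. If it has
roots, they span it over $\R$, and all components of its root system have
the same Coxeter number. Thus a component $A_1$ forces the root system
$A_1^{24}$, and a component $A_2$ forces $A_2^{12}$. The respective glue
codes are the extended binary and ternary Golay codes.

\subsection{A second moment for vectors of norm three}
Let $U$ be an odd unimodular lattice, and let $U_i$ be its set of vectors
of norm $i$. The shadow of $U$ consists of the vectors $s$ with
$2\ip sq\equiv|q|^2\pmod2$ for all $q\in U$. It is a coset of $U$ in
$\frac12U$.

\begin{proposition}\label{prop:moment}
Suppose that $U$ has rank $m$ with $28\le m\le33$, and that
$U_1=\varnothing$. Let $S$ be the set of shadow vectors of norm
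$m/4-6$. For every unit vector $\xi$,
\begin{align}
 \sum_{q\in U_3}\ip q\xi^2={}&4(m^2-69m+1208)
 +\sum_{\alpha\in U_2}\bigl(2-(72-2m)\ip\alpha\xi^2\bigr)\notag\\
 &+2^{35-m}\sum_{s\in S}\bigl(\ip s\xi^2-\tfrac14\bigr).\label{eq:moment}
\end{align}
\end{proposition}
\begin{proof}
Let $p(q)=\ip q\xi^2-|q|^2/m$, a harmonic polynomial, and write $p(Y)$
for its sum over a set $Y$. We use the structure theorem for theta series
of unimodular lattices \cite[Sections~4--5]{Pa}. It states that
\[
 \sum_{q\in U}X^{|q|^2}=\sum_{0\le i\le m/8}a_i\vartheta^{m-8i}\Delta_8^i,
 \qquad
 \sum_{q\in U}p(q)X^{|q|^2}=\Phi\sum_{0\le i\le m/8}c_i\vartheta^{m-8i}\Delta_8^i,
\]
where $\vartheta=1+2X+O(X^4)$, $\Delta_8=X-8X^2+28X^3+O(X^4)$ and
$\Phi=1-24X+O(X^2)$. The corresponding sums over the shadow are obtained
by replacing $\vartheta$, $\Delta_8$ and $\Phi$ by series of the forms
$2X^{1/4}(1+O(X^2))$, $-\frac1{16}+O(X^2)$ and $-2+O(X^2)$.

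No shadow vector has norm at most $1/4$, since $U$ is odd and
$U_1=\varnothing$. Hence the terms with $i=4$ vanish, and
$a_3=-2^{36-m}|S|$, $c_3=2^{35-m}p(S)$. The first coefficients give
$a_0=1$, $a_1=-2m$, $a_2=|U_2|+2m(m-23)$, $c_0=c_1=0$ and $c_2=p(U_2)$.
The coefficients of $X^3$ then give
\begin{align*}
 |U_3|&=\tfrac43m(m^2-69m+1208)+2(m-24)|U_2|+a_3,\\
 p(U_3)&=(2m-72)p(U_2)+c_3.
\end{align*}
The left side of \eqref{eq:moment} is $p(U_3)+3|U_3|/m$.
\end{proof}

\section{Four contradictions from the second moment}\label{sec:exclusions}
\begin{proposition}\label{prop:exclusions}
No strongly regular graph has the parameters in
Table~\ref{tab:parameters} with $v=232$, $261$, $288$ or $300$.
\end{proposition}

\subsection{The lattice of the cone}
Assume that such a graph exists. In the order listed,
$\rho=10/29,\ 1/3,\ 3/8,\ 2/5$. Let $h$ be the denominator of $\rho$.
Take a new unit vector $e_0$ orthogonal to all $b_x$, and put
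\[
 a=\delta/\rho+\sqrt{3-1/\rho}\;e_0.
\]
Then $|a|^2=3$ and $\ip a{b_x}=\ip a\delta=1$. The vectors $b_x$, $a$
and $h\delta$ generate an integral lattice $\Lambda$, of rank
$m_0=30,30,29,28$, respectively. Every integral lattice of rank $m_0$
lies in a unimodular lattice of rank at most $m_0+3$~\cite{CSV}. Choose
such a lattice $U\supseteq\Lambda$ of least rank $m$, and put
$C=U\cap\Lambda^\perp$. Then $U$ is odd. Also $C$ has no vector of norm
$1$, since such a vector could be split off.

Suppose that $q\in U\otimes\R$ has integral inner products $z_x$ with all
$b_x$. Its projection $y$ to $E$ lies in $L^*$, with offset
$\theta=\ip q\delta$. The vector $\delta-a/3$ has norm $\rho-1/3$ and is
orthogonal to $a$ and $E$. Hence
\begin{equation}\label{eq:cone}
 |q|^2\ge|y|^2+\frac{\ip qa^2}3+\frac{(\theta-\ip qa/3)^2}{\rho-1/3}.
\end{equation}
For $\rho=1/3$ the last term is omitted, and $\theta=\ip qa/3$.

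\begin{lemma}\label{lem:cone}
If such a vector $q$ satisfies $2q\in U$, $\ip qa=0$ and $|q|^2\le2$,
then $q\perp\Lambda$. Moreover, $U_1=\varnothing$.
\end{lemma}
\begin{proof}
If $\theta=0$, Lemma~\ref{lem:zero} gives $y=0$, so $q\perp\Lambda$.
Otherwise we may assume $\theta>0$. Then $v\ne261$, and \eqref{eq:cone}
gives $\theta<1/2$. Since $2h\theta\in\Z$, equations \eqref{eq:norm} and
\eqref{eq:cone} leave only the following cases.
\[
\begin{array}{c|c|c|c}
 v&r&\theta&(e,\sum z_x)\\\hline
 232&19&e/58,\ \ 1\le e\le6&(e,4e)\\
 288&25&1/16,\ \ 1/8&(5,18),\ \ (10,36)\\
 300&27&1/10&(9,30)
\end{array}
\]
Suppose that $z\ge0$. At a positive entry, \eqref{eq:linear} gives
$\sum z_x\ge1+r+e$. This holds only for $(10,36)$, with equality, and
then the support of $z$ is a clique of size $36>d+1$. This is impossible,
because the vectors $b_x$ of a clique are linearly independent.

So $z$ has a negative entry. By \eqref{eq:linear}, the negative entries
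then have total absolute value at least $r+1-e$. In each case
$n/(\rho-1/3)>v$, so \eqref{eq:cone} gives
$\sum z_x^2=n|y|^2+v\theta^2<2n$. Therefore
\[
 2(r+1-e)+\sum z_x\le\sum|z_x|\le\sum z_x^2\le2r+5.
\]
This forces $v=232$, $e=1$ and $\sum|z_x|=\sum z_x^2=42$. Thus all
$z_x\in\{0,\pm1\}$, with $|P|=23$ and $|N|=19$. The degrees in
\eqref{eq:degrees} are $2$ and $0$, and \eqref{eq:rank} gives
$42-7\le29$, a contradiction.

Finally let $q\in U_1$. Since $q\notin C$, we may assume $\ip qa=1$.
Then \eqref{eq:cone} gives $|y|^2\le2/3$ and $(\theta-1/3)^2\le2/45$.
The latter implies $\theta(1-\theta)>1/10$. As $v/n\ge10$,
\eqref{eq:norm} gives $|y|^2>1$, a contradiction.
\end{proof}

\subsection{The contradiction for each parameter set}
Apply \eqref{eq:moment} with $\xi=a/\sqrt3$. The vectors $\pm a$ and
$\pm b_x$ contribute $(18+2v)/3$ to the left side. A root contributes
positively to the right side only if it is orthogonal to $a$, and then it
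lies in $C$ by Lemma~\ref{lem:cone}. Let $R$ be the number of roots of
$C$. For $m-m_0=0,1,2,3$ we have $R\le0,2,6,12$.

For $s\in S$ we have $|\ip sa|\in\{1/2,3/2\}$, since a larger value
would give a shadow vector $s\pm a$ of norm at most $1/4$. Only $3/2$
gives a positive term. Let $T$ be the number of $s\in S$ with
$\ip sa=3/2$. We obtain
\begin{equation}\label{eq:bound}
 v\le F(m)+3R+3\cdot2^{34-m}\,T,\qquad F(m)=6(m^2-69m+1208)-9.
\end{equation}
For $m=28,\ldots,33$, the values of $F$ are $351,279,219,171,135,111$.

For each $s$ counted by $T$, Lemma~\ref{lem:cone} applies to $s-a/2$.
So $\chi=2s-a$ is a vector of $C$ of norm $m-27\le6$. These vectors
occur in opposite pairs, and distinct ones differ by twice a vector of
$U$, hence by a vector of norm at least $8$. They therefore span $T/2$
lines with pairwise cosines at most $1/3$. There are at most two such
lines in $\R^2$. There are at most four in $\R^3$, since the squared
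entries of the Gram matrix of five unit vectors sum to at least
$25/3>5+20/9$. Thus $T\le0,2,4,8$ for $m-m_0=0,1,2,3$.

For $v=232$ and $v=300$ we even have $T=0$. Indeed,
$2\ip s{h\delta}=\ip{a+\chi}{h\delta}=h$ would be odd, while
$|h\delta|^2$ is even.

\paragraph{The cases 232 and 261.}
For $m=30,31,32,33$, the right side of \eqref{eq:bound} is at most
$219,225,201,195$. Both parameter sets are excluded.

\paragraph{The case 288.}
For $m=29,31,32$ the right side is at most $279,285,267$. For $m=30$ and
$T=0$ it is at most $225$. If $m=30$ and $T>0$, then $C=\Z\chi$ has
determinant $3$. So does its orthogonal complement in $U$, and hence
$3\mid\det\Lambda$. However, write $q\in\Lambda^*$ as $y+q'$ with
$y\in E$ and $q'\perp E$. Then $224y=\sum z_x(8u_x)\in\Lambda$. Also
$8q'\in\Lambda$, because $q'$ lies in the dual of $\Z a+\Z\,8\delta$,
which has determinant $8$. Thus $224\Lambda^*\subseteq\Lambda$, a
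contradiction.

\paragraph{The case 300.}
For $m=29,30,31$ the right side is at most $285,237,207$. Let $m=28$,
and apply \eqref{eq:moment} with $\xi=\delta/\sqrt\rho$ instead. Now
$\ip q\xi^2=5\theta^2/2$, where $\theta=\ip q\delta$. Since $5\delta\in U$
has norm $10$, we have $5\theta\in\Z$ on both $U$ and its shadow. The
vectors $\pm b_x$, $\pm a$ and $\pm(5\delta-a)$ of $U_3$ contribute
$240+5+5=250$ to the left side.

The vector $\alpha_0=2a-5\delta$ is a root, and $U\otimes\R$ is the
orthogonal sum of $E$, $\R\delta$ and $\R\alpha_0$. A root $\alpha$
contributes $2-40\theta^2$, which is positive only for
$\theta=0,\pm1/5$. For $\theta=0$, Lemma~\ref{lem:zero} gives
$\alpha=\pm\alpha_0$. For $\theta=1/5$, \eqref{eq:norm} gives
$|y|^2=19/10-\ip\alpha{\alpha_0}^2/2\ge8/5$. Then $|y|^2=19/10$ and
$\sum z_x(z_x-1)=9$, which is odd. So $\theta=\pm1/5$ does not occur.

A vector $s\in S$ has norm $1$, and contributes positively only if
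$|\theta|\in\{2/5,3/5\}$. Its inner products with the $b_x$ lie in
$\frac12+\Z$, so its projection to $E$ would lie in $L^*$ with offset
$\pm1/10$. That projection has norm at most $3/5$, while \eqref{eq:norm}
requires at least $9/10$. Hence \eqref{eq:moment} gives $250\le240+4$.
This proves Proposition~\ref{prop:exclusions}.\qed

\section{Recovering the Golay codes for three parameter sets}\label{sec:golay}
We place $L$ in a Niemeier lattice $\cN$. The roots of $\cN$ project to
vectors of $L^*$ of norm at most $2$, and the functions $z$ of these
vectors give coordinates on the vertex set.

\subsection{The parameters (243,132,81,60)}
Here $n=g=27$, so $L^*/L$ is a $3$-group by \eqref{eq:linear}. Fix a
vertex $o$. The vector $3u_o\in L^*$ has norm $22$, so $L+\Z\,3u_o$ lies
in a maximal even lattice $M\subset E$. An anisotropic form on a
$3$-group is trivial or is that of $A_2$, $A_2\oplus A_2$ or $E_6$.
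Since $M$ has rank $22$, Milgram's formula selects $E_6$. Thus $M$ is
the orthogonal complement of a sublattice $A_2$ in a Niemeier lattice
$\cN$.

A root of $\cN$ outside this $A_2$ has a nonzero projection $y\in M^*$.
Its offset lies in $\frac13\Z$, and is $\pm1/3$ modulo $1$ by
Lemma~\ref{lem:zero}. For $\theta=1/3$, \eqref{eq:norm} reads
$27|y|^2=54+\sum z_x(z_x-1)$. So the root equals $y$, and
$z_x\in\{0,1\}$ for all $x$. The given $A_2$ is therefore a component.
The root system is $A_2^{12}$, and eleven components span $E$.

The offset is additive and nonzero on the roots in $E$. Hence the $i$th
component has three roots $\alpha_{i,0},\alpha_{i,1},\alpha_{i,2}$ of
offset $1/3$, with sum zero. Their three functions $z$ sum to $1$. Let
$c_i(x)\in\mathbb F_3$ index the one that equals $1$ at $x$. Comparing
inner products with the roots gives
\[
 u_x=\tfrac13\sum_{i=1}^{11}\alpha_{i,c_i(x)}.
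\]
In $A_2^*/A_2$, the class of $(\alpha_{i,j}-\alpha_{i,l})/3$ is $j-l$
times the generator $(\alpha_{i,1}-\alpha_{i,0})/3$. Since
$u_x-u_o\in\cN$, the word $c(x)-c(o)$ belongs to the extended ternary
Golay code shortened at the twelfth coordinate. This code has $243$ words
and is unique up to monomial equivalence. Finally, $|u_x-u_w|^2$ is $2/3$
of the Hamming distance between $c(x)$ and $c(w)$. So
$x\mapsto c(x)-c(o)$ is an isomorphism $\Gamma\to\Gamma_{243}$.\qed

\subsection{A fourth-moment inequality}
The matrices $u_xu_x^T$ have Gram matrix
$(9-6\rho)I+(1-2\rho)A+\rho^2J$. On the eigenspaces of $A$ for $k,r,-3$,
its eigenvalues are $n(3-\rho)$, $\kappa=6+(1-2\rho)n$ and $6$. We have
$\kappa=54/23$ for $v=253$ and $\kappa=16/11$ for $v=176$, so in both
cases these matrices are linearly independent.

For $y\in E$ put $Q=|y|^2$, $t_x=\ip y{u_x}$ and
$\hat y=\sum_xt_x^2u_x$. The components of the column $(t_x^2)_x$ in the
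first two eigenspaces have norms $n^2Q^2/v$ and $|\hat y|^2/n$.
Projecting $yy^T$ onto the span of the $u_xu_x^T$, and using
$nd=v(3-\rho)$, gives
\begin{equation}\label{eq:bessel}
 \Bigl(6-\frac6d+\frac{n^2}v\Bigr)Q^2\ge
 \sum_xt_x^4+\frac{6-\kappa}{\kappa n}|\hat y|^2.
\end{equation}
Equality holds if $v=d(d+1)/2$, for then the span contains every
symmetric matrix. By Cauchy's inequality we also have
$Q|\hat y|^2\ge(\sum_xt_x^3)^2$.

\subsection{The parameters (253,140,87,65)}
Here $n=28$, $g=23$ and $v=22\cdot23/2$, so
\begin{equation}\label{eq:253}
 \tfrac{203}{23}Q^2=\sum_xt_x^4+\tfrac1{18}|\hat y|^2.
\end{equation}

\begin{lemma}\label{lem:253}
All norms in $L^*$ lie in $\Z[1/23]$. A nonzero vector of $L^*$ of norm
at most $2$ has norm $44/23$ and offset $\pm7/23$.
\end{lemma}
\begin{proof}
Let $y\in L^*$. Then $23t_x\in\Z$, and the matrix $(23\ip{u_x}{u_w})$ is
integral with even diagonal. So the right side of \eqref{eq:253} is
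integral at the primes $2$ and $7$. As $203=7\cdot29$, the same holds for
$Q$. By \eqref{eq:norm}, $28Q\in\Z[1/23]$, which proves the first claim.

Let $0<Q\le2$ and, after a sign change, $0\le\theta\le1/2$. Combine
\eqref{eq:253} with $|\hat y|^2/18\ge4\theta\sum t_x^3-72\theta^2Q$ and
$\sum z_x^2(z_x^2-1)\ge0$. The result is
\[
 \tfrac{203}{23}Q^2+(240\theta^2-28)Q-253\theta^2(1-\theta^2)\ge0.
\]
The left side is convex in $Q$ and nonpositive at $Q=0$. At $Q=2$ it is
$-476/23+227\theta^2+253\theta^4$, which is negative for
$\theta\le6/23$. For $\theta\ge8/23$, \eqref{eq:norm} gives $Q>2$. Hence
$\theta=7/23$, and \eqref{eq:norm} leaves $Q=44/23$ or $Q=44/23+1/14$.
The first claim excludes the latter.
\end{proof}

Let $M\subset E$ be a maximal even lattice containing $L$. By
\eqref{eq:linear}, $M^*/M=\langle u_x\rangle\oplus D$, where
$\langle u_x\rangle$ has order $23$ and $28D=0$. By Lemma~\ref{lem:253}
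and maximality, every nonzero element of $D$ has odd integral norm. Thus
$2D=0$, and $D$ is an anisotropic nondegenerate quadratic space over
$\mathbb F_2$. It is trivial or is the form of $D_4$. Since
$|u_x|^2=56/23\equiv6^2\cdot22/23\pmod2$, the form on
$\langle u_x\rangle$ is that of $A_{22}$. Milgram's formula gives $D=0$.

The lattice $K$ with Gram matrix
$\left(\begin{smallmatrix}2&1\\1&12\end{smallmatrix}\right)$ has the
opposite form, because $8^2\cdot2/23\equiv-56/23\pmod2$. Glue $M$ and $K$
to a Niemeier lattice $\cN$. The only roots of $K$ are a pair
$\pm\alpha_0$. By Lemma~\ref{lem:253}, any other root of $\cN$ has a
component of norm $2/23$ in $E^\perp$. Its inner product with $\alpha_0$
is an integer of absolute value less than $1$, hence zero. The root system
is therefore $A_1^{24}$.

Choose the signs of the other roots $\alpha_1,\ldots,\alpha_{23}$ so that
their projections have offset $7/23$. By \eqref{eq:norm}, their functions
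$z^{(i)}$ take values in $\{0,1\}$. Put $B_x=\{i:z^{(i)}_x=1\}$. Then
\[
 u_x=\tfrac12\sum_{i=1}^{23}\bigl(z^{(i)}_x-\tfrac7{23}\bigr)\alpha_i,
\]
and $|u_x|^2=56/23$ gives $|B_x|=7$. The vector $23u_x\in\cN$ has
coefficient $8$ on $B_x$ and $-7/2$ on the other sixteen indices. Those
sixteen indices thus form a Golay codeword, and $B_x\cup\{0\}$ is an
octad. Since $|u_x-u_w|^2=7-|B_x\cap B_w|$, the sets $B_x$ are distinct,
and adjacency means meeting in three points. Exactly $253$ octads contain
$0$, so $\Gamma\cong\Gamma_{253}$.\qed

\subsection{The parameters (176,105,68,54)}
Here $n=20$, $d=21$ and $|u_x|^2=105/44$. The lattice $L+\Z\,44u_x$ is
even and has $u_x$ in its dual. Let $M\subset E$ be maximal among the
even lattices containing it with $u_x\in M^*$. Then
$M^*/M=\langle u_x\rangle\oplus D$ orthogonally, with
$\langle u_x\rangle$ of order $44$ and $D$ anisotropic. Elements of $D$
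have offset $0$. By \eqref{eq:linear} and \eqref{eq:norm}, $20D=0$ and
their norms lie in $\frac1{10}\Z$. Hence the $2$-part of $D$ is
elementary. The Gram matrix of $M$ is alternating modulo $2$, so the
$2$-part of $M^*/M$ has an odd number of generators. Consequently
$\det M=11\cdot4^i5^j$ for some $i,j$.

It follows that $-\det(M\oplus A_1)$ is a nonsquare in $\Q_2$, $\Q_5$ and
$\Q_{11}$. In codimension two this removes the local obstruction to
embedding $(M\oplus A_1)\otimes\Q$ in $E_8^3\otimes\Q$. At all other
primes both lattices are unimodular. The embedding exists by the
Hasse--Minkowski theorem, and the maximal even lattices on a rational
space form one genus \cite[\S\S63, 66, 91]{OM}. Thus $M\oplus A_1$ lies
in a Niemeier lattice $\cN$.

Let $y\in M^*$ have $0<Q\le2$ and $0\le\theta\le1/2$. Note that
$44\theta\in\Z$. The last term of \eqref{eq:bessel} is
$\frac5{32}|\hat y|^2\ge(4\theta+1)\sum t_x^3-\frac85(4\theta+1)^2Q$.
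Together with $\sum(z_x+1)^2z_x(z_x-1)\ge0$, this gives
\[
 \tfrac{615}{77}Q^2+\bigl(\tfrac85(4\theta+1)^2+120\theta^2+60\theta-20\bigr)Q
 -176\,\theta(1-\theta)(1+\theta)^2\ge0.
\]
Again the left side is convex in $Q$ and nonpositive at $Q=0$. At $Q=2$
it is convex in $\theta\ge0$, and negative at $\theta=0$ and
$\theta=12/44$. For $\theta=13/44$, \eqref{eq:norm} gives $Q\le85/44$,
and the left side is negative at $Q=85/44$. By \eqref{eq:norm}, there
remain only
\[
 (\theta,Q)=(7/22,\,21/11)\quad\text{and}\quad(15/44,\,87/44).
\]
A root of $\cN$ outside $E^\perp$ therefore has a component in $E^\perp$
of norm $1/11$ or $1/44$. In particular, it is orthogonal to all roots in
$E^\perp$. Let these have rank $\ell$, so $1\le\ell\le3$. The remaining
roots form a tight frame in dimension $24-\ell$, as the Coxeter numbers
agree. The mean norm of their components in $E^\perp$ is thus
$2(3-\ell)/(24-\ell)$. This forces $\ell=2$, and forces all their offsets
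to be $\pm7/22$. By additivity no two of them sum to a root, so the root
system is $A_1^{24}$.

As before we obtain distinct $7$-sets $B_x\subset\{1,\ldots,22\}$, and
adjacency means meeting in three points. Each point lies in $v\theta=56$
of them. Since $L\subset\cN$, all the sets $B_x\cup\{23\}$ lie in one
even coset of the Golay code. Let $Y$ be a word of least weight in that
coset. Then $|Y|\in\{0,2,4\}$. If $|Y|=4$, the six such words partition
the coordinates, and we choose $Y\ni23$. The weights of the Golay code
now force $|Y\cap(B_x\cup\{23\})|=|Y|/2$ for all $x$. So $|Y\cap B_x|$ is
constant, and equals its mean $\frac7{22}|Y\cap\{1,\ldots,22\}|$. Hence
$Y=\varnothing$ or $Y=\{23,24\}$. After possibly interchanging $23$ and
$24$, the sets $B_x\cup\{23\}$ are the $176$ octads containing $23$ but
not $24$. Thus $\Gamma\cong\Gamma_{176}$.\qed

\section{Counting claws for the Cameron graph}\label{sec:cameron}
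Let $\Gamma$ have parameters $(231,30,9,3)$. A gamma space with lines of
size three is a partial linear space with three points per line, in which
a point off a line is collinear with none, one or all of its points.
Brouwer~\cite[Section~1]{Br} proved that if $\Gamma$ is the collinearity
graph of such a space, then $\Gamma\cong\Gamma_{231}$. We construct the
space from the parameters alone.

\subsection{Cocliques in a neighbourhood}
The neighbourhood $\Delta$ of a vertex $x$ is $9$-regular on $30$
vertices. Two nonadjacent vertices $y,y'\in\Delta$ have $2-t(y,y')$ common
neighbours in $\Delta$, where $t(y,y')\in\{0,1,2\}$. For a coclique $Y$
of size $s$ in $\Delta$, let $t(Y)$ be the sum of $t$ over its pairs. Let
$n_i(Y)$ count the vertices of $\Delta\setminus Y$ with exactly $i$
neighbours in $Y$. From $\sum n_i=30-s$, $\sum in_i=9s$ and
$\sum\binom i2n_i=s(s-1)-t(Y)$ we obtain
\begin{equation}\label{eq:claw}
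 t(Y)+n_0(Y)+n_3(Y)+3n_4(Y)+6n_5(Y)=
 \begin{cases}6,&s=3,\\2,&s=4,\\0,&s=5.\end{cases}
\end{equation}
The $\mu$-graph of two nonadjacent vertices of $\Gamma$ is the graph on
their three common neighbours.

\begin{lemma}\label{lem:mu}
Every $\mu$-graph is a triangle or a coclique.
\end{lemma}
\begin{proof}
A \emph{corner} is a vertex $x$ together with an unordered nonadjacent
pair of its neighbours. Call it \emph{odd} if $t=1$, that is, if $x$ has
degree $1$ in the $\mu$-graph of the pair. Call it \emph{central} if that
$\mu$-graph is a path with middle vertex $x$. It suffices to show that
there are no odd corners.

Let $(x;y_1,y_2)$ be odd. Let $W$ consist of the $11$ vertices of
$\Delta\setminus\{y_1,y_2\}$ adjacent to neither $y_1$ nor $y_2$, and let
$H$ be the complement of the graph on $W$. For $w\in W$ put
\[
 \omega(w)=t(w,y_1)+t(w,y_2)+n_3(\{y_1,y_2,w\}).
\]
By \eqref{eq:claw} with $s=3$, the degree of $w$ in $H$ is $5-\omega(w)$.
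It is positive, because $n_3\le2-t(w,y_1)$ gives $\omega(w)\le4$. For an
edge $ww'$ of $H$, \eqref{eq:claw} with $s=4$ gives
$1+\omega(w)+\omega(w')\le2$. Thus all degrees in $H$ are $4$ or $5$, and
no two vertices of degree $4$ are adjacent. By \eqref{eq:claw} with $s=5$,
$H$ has no triangle.

If $H$ had an odd cycle, every vertex would have at most two neighbours
on a shortest one. The degrees along this cycle would sum to at most
$22$, but also to at least $5\cdot9/2$. So $H$ is bipartite. The degrees
force parts of sizes $5$ and $6$, and $24$ or $25$ edges. With $24$
edges, the whole larger part and one vertex of the smaller part would
have degree $4$, which is impossible. Hence there are $25$ edges.

In $\Gamma$, the set $W$ therefore consists of cliques
$\{w_1,\ldots,w_5\}$ and $\{w'_0,\ldots,w'_5\}$, joined exactly by the
edges $w_iw'_i$ for $1\le i\le5$. For distinct $i,j\in\{1,\ldots,5\}$,
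the common neighbours of $w_i$ and $w'_j$ are $w_j,x,w'_i$. So
$(x;w_i,w'_j)$ is central. This gives $20$ central corners.

Let $N_{\rm o}$ and $N_{\rm c}$ be the numbers of odd and central corners
of $\Gamma$. A $\mu$-graph that is a path gives one central and two odd
corners, so $N_{\rm o}\ge2N_{\rm c}$. Count the pairs formed by an odd and
a central corner at the same vertex $x$, whose four other vertices form a
coclique. Each odd corner lies in at least $20$ such pairs. For a central
corner the corresponding set $W$ has $12$ vertices, each with at most $6$
nonneighbours in $W$ by \eqref{eq:claw}. It thus lies in at most $36$
pairs. Hence
\[
 40N_{\rm c}\le20N_{\rm o}\le36N_{\rm c},
\]
and $N_{\rm o}=N_{\rm c}=0$.
\end{proof}

\subsection{Constructing the lines}
\begin{lemma}\label{lem:third}
For every edge $xy$, exactly one common neighbour of $x$ and $y$ is
adjacent to the other eight.
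\end{lemma}
\begin{proof}
Let $G$ be the graph on the nine common neighbours. By
Lemma~\ref{lem:mu}, two nonadjacent vertices of $G$ have exactly one
common neighbour in $G$. In the neighbourhood $\Delta$ of $x$, each of the
$20$ nonneighbours of $y$ has at most two neighbours in $G$. Hence
$72-2|E(G)|\le40$, so $G$ has at least $16$ edges.

Let $\{k_1,\ldots,k_s\}$ be a largest clique of $G$. Every other vertex of
$G$ has at most one neighbour in it. Let $V_i$ consist of those adjacent
to $k_i$, and $Z$ of those with no neighbour in the clique. There are no
edges between $V_i$ and $V_j$ for $i\ne j$. Each vertex of $Z$ has exactly
one neighbour in every $V_i$, and each pair in $V_i\times V_j$ has its
unique common neighbour in $Z$. Thus $|Z|=|V_i||V_j|$ for $i\ne j$.

If $Z\ne\varnothing$, the equation $s+\sum|V_i|+|Z|=9$ leaves two cases.
Either $s=4$ and all $|V_i|=1$, giving $14$ edges, or $s=2$ and
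$\{|V_1|,|V_2|\}=\{1,3\}$, giving $11$ edges since $G$ is then
triangle-free. Both are impossible. So $Z=\varnothing$, at most one $V_i$
is nonempty, and some $k_i$ is adjacent to all other vertices of $G$.

If two vertices have this property, then $G$ is complete, and $\Delta$
has a component $K_{10}$ containing $y$. Let $w,w'$ be nonadjacent
vertices of $\Delta$ outside it. Then $t(y,w)=t(y,w')=2$. By
\eqref{eq:claw}, the coclique $\{y,w,w'\}$ cannot be enlarged, so it has
$n_0=n_3=0$ and therefore $t(w,w')=2$. Thus $\Delta$ is a disjoint union
of three copies of $K_{10}$. By connectedness the same holds at every
vertex. Each $11$-clique sends $220$ edges to distinct outside vertices,
so these cliques are the lines of a generalized quadrangle of order
$(10,2)$. This violates Higman's inequality, which says that the order
$(s,t)$ of a generalized quadrangle with $t>1$ satisfies $s\le t^2$;
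see~\cite{BvM}.
\end{proof}

For an edge $xy$, let $z$ be the vertex given by Lemma~\ref{lem:third},
and call $\{x,y,z\}$ a line. Eight further vertices are adjacent to all
three of its points. Since $\lambda=9$, no other vertex off the line is
adjacent to two of them, and any two of the points determine the same
line. The lines therefore form a gamma space with collinearity graph
$\Gamma$. Brouwer's theorem gives $\Gamma\cong\Gamma_{231}$. This
completes the proofs of Theorems~\ref{thm:unique}
and~\ref{thm:main}.\qed

\end{document}
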